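\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\cO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Transcendental Morse inequalities and affine bundles]
{Transcendental Morse inequalities and affine bundles on compact complex manifolds}
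\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong Morse inequalities in every degree for real $(1,1)$-classes
on a compact complex manifold $X$, not assumed K\"ahler, provided that certain
classes in $H^2(X,\cO_X)$ factor as cup products outside a polar set.
Under this hypothesis we obtain the volume inequality conjectured by Demailly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns holomorphic Morse inequalities for cohomology classes that do
not come from line bundles. We work on compact complex manifolds that need not be
bimeromorphic to K\"ahler manifolds.

Let $X$ have dimension $n$, and let $\theta$ be a smooth form in a Bott--Chern class
$\alpha\in H^{1,1}_{BC}(X,\R)$. Let $X(\theta,\le q)$ be the set where $\theta$ is
nondegenerate and has at most $q$ negative eigenvalues, and put
\[
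\cM_q(\theta)=(-1)^q\int_{X(\theta,\le q)}\theta^n,\qquad
I(\theta)=\int_{X(\theta,\le1)}\theta^n=-\cM_1(\theta).
\]
Following Boucksom \cite{Bo02}, $\vol(\alpha)$ denotes the supremum of
$\int_XT_{ac}^n$ over the closed positive currents $T\in\alpha$. Here $T_{ac}$ is the
absolutely continuous part, and $\vol(\alpha)=0$ if there is no such current.
If $\alpha=c_1(L)$, then Demailly's inequalities \cite{D85} bound alternating sums of
the dimensions $h^j(X,L^k)$ by the numbers $\cM_q(\theta)$, and they show that
$\vol(\alpha)\geq I(\theta)$. Demailly conjectured that for every class $\alpha$ the
condition $I(\theta)>0$ implies that $\vol(\alpha)\ge I(\theta)$ and that $\alpha$
contains a K\"ahler current \cite[Conjecture 10.1]{BDPP}.

For real N\'eron--Severi classes one can use sequences of holomorphic line bundles;
see \cite{LMMW} for a recent treatment. The weaker inequality
$\vol(\alpha-\beta)\ge\alpha^n-n\alpha^{n-1}\beta$ for nef classes was proved by Witt
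Nystr\"om on projective manifolds \cite{WN19} and by Tosatti on K\"ahler manifolds
\cite{To26}, after work on bigness by Xiao \cite{Xi15} and Popovici \cite{Po16}.
The preprint \cite{S26} proves the conjectured inequality on Moishezon manifolds, on
K\"ahler manifolds of dimension at most three, and on certain other K\"ahler manifolds.
It covers the whole Fujiki class under a hypothesis on canonical bundles.
On a general complex manifold, $\theta$ is a limit of normalized curvature forms of
smooth line bundles \cite{La02}. These forms have a small but nonzero $(0,2)$-part,
so the bundles have no Dolbeault complex. The obstruction lies in $H^2(X,\cO_X)$, and
we show that it is harmless when it is a product of classes of degree one.

Call $\xi\in H^2(X,\cO_X)$ \emph{decomposable} if there are a polar set
$Z\subset X$, a holomorphic vector bundle $V$ on $X\setminus Z$, and classes
$a\in H^1(X\setminus Z,V)$, $b\in H^1(X\setminus Z,V^*)$ such that
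\[
\xi|_{X\setminus Z}=a\cup b .
\]
Polar sets are defined in Section \ref{SS:polar}. They include the empty set and all
proper analytic subsets. Our assumptions are the following:

\smallskip
(A) $X$ is a compact connected complex manifold of dimension $n$, and
$\alpha\in H^{1,1}_{BC}(X,\R)$.

\smallskip
(B) The de Rham class of $\alpha$ is a real linear combination of classes
$c_1,\dots,c_\ell\in H^2(X,\Z)$ whose images in $H^2(X,\cO_X)$ are decomposable.

\smallskip
The classes $c_j$ need not be of type $(1,1)$. If every element of $H^2(X,\cO_X)$ is
decomposable, then (B) holds for every $\alpha$. We prove three theorems.

\begin{Theorem}\label{T:1}
Assume (A)--(B). For any smooth forms $\theta,\theta'\in\alpha$ and $1\le q\le n$,
\begin{equation}\label{e:main}
\cM_q(\theta)+\cM_{q-1}(\theta')\ge0 .
\end{equation}
\end{Theorem}

These are the strong Morse inequalities with the cohomology groups eliminated.
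Indeed, set $\cM_{-1}=0$ and $h^q=\inf_\theta\cM_q(\theta)+\inf_\theta\cM_{q-1}(\theta)$.
By \eqref{e:main} the $h^q$ are finite and nonnegative. They satisfy
$\sum_{j\le q}(-1)^{q-j}h^j\le\cM_q(\theta)$ for all $\theta\in\alpha$, with equality
for $q=n$.

\begin{Theorem}\label{T:2}
Assume (A)--(B), and let $\theta\in\alpha$ satisfy $I(\theta)>0$. For every smooth
positive volume form $\mu$ of total mass $I(\theta)$ there is a closed positive
current $T\in\alpha$ with $T_{ac}^n\ge\mu$ almost everywhere. In particular $\alpha$
is pseudoeffective, and
\[
\vol(\alpha)\ge\int_{X(\theta,\le1)}\theta^n .
\]
\end{Theorem}

Fix a Hermitian form $\omega$ on $X$. Recall from \cite{BGL} that $X$ has the
\emph{bounded mass property} if the integrals $\int_X(\omega+dd^c\varphi)^n$ are
uniformly bounded over all smooth $\varphi$ with $\omega+dd^c\varphi>0$.

\begin{Theorem}\label{T:3}
Assume (A)--(B) and the bounded mass property. If $I(\theta)>0$ for some
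$\theta\in\alpha$, then $\alpha$ contains a K\"ahler current, and the supremum of
$\int_XT_{ac}^n$ over the K\"ahler currents $T\in\alpha$ is at least $I(\theta)$.
\end{Theorem}

Condition (B) holds for all $\alpha$ whenever every class in $H^2(X,\cO_X)$ comes
from a $2$-extension of coherent sheaves. It holds in particular when
$H^1(X,T_X)\otimes H^1(X,\Omega^1_X)\to H^2(X,\cO_X)$ is onto, even if the deformations
of $X$ are obstructed. Further cases are holomorphic symplectic manifolds satisfying
two numerical conditions, and manifolds fibred in tori or hyperk\"ahler manifolds over
a projective base. None of these criteria requires $X$ to be K\"ahler.

Our results fall short of the full conjecture in two respects. First, we do not know
whether (B) always holds, even on K\"ahler manifolds, so our results overlap with those
of \cite{S26} without containing them. Second, we obtain a K\"ahler current only under
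the bounded mass property, which can fail \cite{XZ26}.

The proof passes to the affine bundle defined by the class $a$. On its total space the
obstruction vanishes, and $\theta$ becomes a real combination of Chern forms.
Passing to an affine bundle is inspired by Jouanolou's device \cite{Jo73}.
The idea of making a class trivial outside a pluripolar set appears in \cite{WN19} and
\cite{Mc21}. Since the affine bundle is not compact, we need a Morse inequality that is
unaffected by the behavior at infinity. We obtain it from the mapping cone of the
identity between two weighted Dolbeault complexes (Proposition \ref{P:cone}).

Section \ref{S:prelim} contains definitions and the known results that we use.
The three theorems are proved in Section \ref{S:proofs}, and Section \ref{S:appl}
verifies (B) in the cases listed above.

\section{Preliminaries}\label{S:prelim}

We write $dd^c=\frac{i}{2\pi}\partial\db$, so that $c_1(L,he^{-w})=c_1(L,h)+dd^cw$.
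A \emph{Chern form} is the form $c_1(L,h)$ of a holomorphic line bundle with a smooth
Hermitian metric. Throughout, $M$ is a complex manifold of dimension $n$, possibly
noncompact.

\subsection{Morse integrals on open manifolds}\label{SS:morse}
Let $\gamma$ be a continuous real $(1,1)$-form on $M$, and let $U$ be a relatively
compact Borel set. Denote by $m_j(\gamma,U)$ the integral of $|\gamma^n|$ over the part
of $U$ where $\gamma$ is nondegenerate with exactly $j$ negative eigenvalues.
Put $m_{-1}=0$ and
\[
\cM_q(\gamma,U)=\sum_{j=0}^q(-1)^{q-j}m_j(\gamma,U).
\]
The integrand of $m_j$ depends continuously on $\gamma$, because the determinant
vanishes wherever the index jumps. Moreover,
\begin{equation}\label{e:dom}
-\Gamma\le\gamma\le\Gamma\ \text{ on }U\quad\Longrightarrow\quad
\sum_jm_j(\gamma,U)\le\int_U\Gamma^n .
\end{equation}

\begin{Definition}\label{D:M}
A \emph{test weight} on $M$ is a function $w=u^3$, where $u\ge0$ is smooth and compactly
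supported and the boundary of $\{u>0\}$ has measure zero. A smooth closed real
$(1,1)$-form $\gamma$ has \emph{property} (M) on $M$ if, for every test weight $w$ and
every $1\le q\le n$,
\begin{equation}\label{e:M}
\cM_q(\gamma,U)+\cM_{q-1}(\gamma+dd^cw,U)\ge0,\qquad\text{where }U=\{w>0\}.
\end{equation}
\end{Definition}

A test weight satisfies $|dw|\le Cw^{2/3}$. On a compact manifold every smooth positive
function is a test weight.

\subsection{Polar sets}\label{SS:polar}
A closed set $Z\subset M$ is called \emph{polar} if $Z=\{\psi=-\infty\}$ for a locally
integrable quasi-plurisubharmonic function $\psi$ on $M$ that is smooth on
$M\setminus Z$. Finite unions of polar sets are polar. A hypersurface is polar: take
$\psi=\log|s|^2$, where $s$ is its canonical section. So is any proper analytic subset
of a compact connected manifold \cite[Lemma 2.1]{DP04}.

\begin{Lemma}\label{L:CLN}
Let $\psi$ be as above, let $K\subset M$ be compact, and let $\omega$ be a Hermitian
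form. Suppose that $\psi\le0$ and $dd^c\psi\ge-\omega$ near $K$, and put
$v_t=e^{\psi/t}$. Then for $t\ge2$ we have $\omega+dd^cv_t\ge\omega/2$ on
$K\setminus Z$, and
\[
\int_{K\cap\{-\infty<\psi\le-t\}}(\omega+dd^cv_t)^n\le\frac Ct .
\]
\end{Lemma}

\begin{proof}
Outside $Z$,
\begin{equation}\label{e:vt}
\omega+dd^cv_t=v_t\Big(\frac{\omega+dd^c\psi}{t}+\frac{d\psi\wedge d^c\psi}{t^2}\Big)
+\Big(1-\frac{v_t}t\Big)\omega ,
\end{equation}
which gives the first assertion. On a small coordinate ball choose a smooth $\rho$ with
$dd^c\rho\ge\omega$. Then $\rho+\psi$ and $\rho+v_t$ are plurisubharmonic, and the
functions $\rho+v_t$ are bounded uniformly in $t$. By the Chern--Levine--Nirenberg
inequalities \cite[Chapter III, \S3]{D12}, the integrals of
$|\psi|\,(dd^c(\rho+v_t))^n$ over a smaller ball are bounded uniformly in $t$.
Cover $K$ by finitely many such balls and use $|\psi|\ge t$.
\end{proof}

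\subsection{Affine bundles}\label{SS:affine}
A class $a\in H^1(M,V)$ defines an extension of holomorphic vector bundles
$0\to V\to G\to\cO_M\to0$. Let $f:P=\PP(G)\to M$ be the bundle of lines in $G$.
The complement $A$ of the hypersurface $\PP(V)$ is an affine bundle over $M$.

\begin{Lemma}\label{L:affine}
Let $\gamma$ be a smooth closed real $(1,1)$-form on $M$. Suppose that its de Rham class
equals $\sum t_jc_j$, where $t_j\in\R$, $c_j\in H^2(M,\Z)$, and the image of $c_j$ in
$H^2(M,\cO_M)$ is $a\cup b_j$ for some $b_j\in H^1(M,V^*)$. Then $f^*\gamma|_A$ is a
real linear combination of Chern forms on $A$.
\end{Lemma}

\begin{proof}
Over $A$, the tautological line subbundle of $f^*G$ maps isomorphically onto $\cO_A$.
It therefore splits the pulled-back extension, so $f^*a|_A=0$.
Thus $f^*c_j|_A$ maps to zero in $H^2(A,\cO_A)$. By the exponential sequence it is the
Chern class of a holomorphic line bundle on $A$. Let $\gamma_j$ be a Chern form of this
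bundle. Then $f^*\gamma-\sum t_j\gamma_j=d\lambda$ on $A$ for a real $1$-form $\lambda$.
The unitary connection $d-2\pi i\lambda$ on the trivial line bundle has curvature of
type $(1,1)$. It defines a holomorphic structure with Chern form $d\lambda$.
\end{proof}

\subsection{Spectral asymptotics}\label{SS:weyl}
Fix a Hermitian metric on $M$, a Hermitian holomorphic line bundle $(L,h)$, and an open
set $U\Subset M$ with smooth boundary. Consider the Dirichlet problem on $U$ for the
quadratic form $\|\db s\|^2+\|\db^*s\|^2$ on $(0,q)$-forms with values in $(L^k,h^k)$.
Let $\nu^q_k(h,U,\lambda)$ be the number of its eigenvalues that are at most
$\lambda k$. We use the following result of Demailly; see also \cite[Section 3.2]{MM07}.

\begin{Theorem}[{\cite{D85}}]\label{T:weyl}
As $\lambda\searrow0$, the upper and lower limits for $k\to\infty$ of
$n!\,k^{-n}\nu_k^q(h,U,\lambda)$ both tend to $m_q(c_1(L,h),U)$.
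\end{Theorem}

\subsection{Gauduchon forms and regularization}\label{SS:gaud}
Let $X$ be compact and connected. A \emph{Gauduchon form} is a smooth positive definite
$(n-1,n-1)$-form $G$ with $dd^cG=0$. Such forms exist \cite{Ga77}. The operator
$v\mapsto dd^cv\wedge G$ is elliptic of index zero, and its kernel consists of the
constants. Its image therefore consists of all smooth top-degree forms of integral zero.
We also need two known results.

\smallskip
(i) (Lamari \cite[Lemme 3.3]{Lam99}.) If a smooth real $(1,1)$-form $\gamma$ satisfies
$\int_X\gamma\wedge G\ge0$ for all Gauduchon forms $G$, then $\gamma+dd^c\varphi\ge0$
for some distribution $\varphi$.

\smallskip
(ii) (Demailly and Boucksom, see \cite[Section 2]{Bo02}.) If $T$ is a closed positive
$(1,1)$-current, there are smooth forms $\theta_k$ in its Bott--Chern class with
$\theta_k\to T_{ac}$ almost everywhere and $\theta_k\ge-C\lambda_k\omega$.
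Here $C$ depends only on $(X,\omega)$, and the continuous functions $\lambda_k$ decrease
pointwise to the Lelong numbers of $T$.

\section{Proofs of Theorems \ref{T:1}, \ref{T:2} and \ref{T:3}}\label{S:proofs}

We first prove that Chern forms have property (M). We then show that the property
extends across polar sets and descends along projective bundles.

\begin{Proposition}\label{P:cone}
Every real linear combination of Chern forms on a complex manifold $M$ has
property {\rm(M)}.
\end{Proposition}

\begin{proof}
For fixed $w$, both terms of \eqref{e:M} are continuous under uniform convergence of
$\gamma$ on $\supp w$. The inequality is also homogeneous in the pair $(\gamma,w)$.
Approximating by rational combinations and clearing denominators, we may assume that
$\gamma=c_1(L,h)$. Put $U=\{w>0\}$, fix a Hermitian metric on $M$, and choose smoothly
bounded open sets
\[
U_1\Subset U\Subset U_2\Subset\Omega\Subset M .
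\]

\emph{Step 1. An exact complex.}
Let $\mathcal H^q$ be the space of $L^2$ forms of type $(0,q)$ on $\Omega$ with values
in $L^k$. It carries two equivalent norms: $\|\cdot\|_0$ defined by $h^k$, and
$\|\cdot\|_1$ defined by $h^ke^{-kw}$. Let $\db$ be the maximal closed extension, and
let $\db_0^*$, $\db_1^*$ be its adjoints for the two norms. Set
\[
\mathcal C^q=\mathcal H^q\oplus\mathcal H^{q-1},\qquad
\|(a,b)\|^2=\|a\|_0^2+\|b\|_1^2,\qquad
D(a,b)=(\db a,\ \sqrt k\,a-\db b),
\]
where $D$ is defined for $a,b\in\Dom\db$. The operator $D$ is closed and densely defined,
and $D^2=0$. The complex is exact: if $D(a,b)=0$, then $(a,b)=D(b/\sqrt k,0)$.

Since $D$ is a bounded perturbation of a diagonal operator, its adjoint has domain
$\Dom\db_0^*\oplus\Dom\db_1^*$ and is given by
\[
D^*(a,b)=(\db_0^*a+\sqrt k\,e^{-kw}b,\ -\db_1^*b).
\]

\emph{Step 2. The quadratic form.}
For $s=(a,b)\in\Dom D\cap\Dom D^*$ write $Q(s)=\|Ds\|^2+\|D^*s\|^2$.
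Also write $Q_i(a)=\|\db a\|_i^2+\|\db_i^*a\|_i^2$ for $i=0,1$, and
$|s|^2=|a|_0^2+|b|_1^2$ for the pointwise norm. Because $e^{-kw}b\in\Dom\db$,
\[
\langle\db_0^*a,e^{-kw}b\rangle_0-\langle a,\db b\rangle_1
=-k\langle a,\db w\wedge b\rangle_1 .
\]
Expanding the squares, we obtain
\begin{equation}\label{e:Q}
Q(s)=Q_0(a)+Q_1(b)+k\int_\Omega e^{-kw}|s|^2+R(s),
\end{equation}
where $R(s)=-2k^{3/2}\re\langle a,\db w\wedge b\rangle_1$. No boundary term occurs.
We have $|a|_1=e^{-kw/2}|a|_0$ and
$|dw|\,e^{-kw/2}\le Cw^{2/3}e^{-kw/2}\le C'k^{-2/3}$. Hence
\begin{equation}\label{e:R}
|R(s)|\le C''k^{5/6}\|s\|^2 .
\end{equation}

\emph{Step 3. Counting small eigenvalues.}
Fix $0<\lambda<1/2$. Let $\mathcal E^q$ be the spectral subspace of $DD^*+D^*D$ in
$\mathcal C^q$ for the interval $[0,\lambda k]$. We claim that for large $k$,
\begin{align}
\dim\mathcal E^q&\le\nu^q_k(h,U_2,2\lambda)+\nu_k^{q-1}(he^{-w},U_2,2\lambda),
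\label{e:up}\\
\dim\mathcal E^q&\ge\nu^q_k(h,U_1,\lambda/2)+\nu_k^{q-1}(he^{-w},U_1,\lambda/2).
\label{e:low}
\end{align}

Choose smooth real functions with $\rho_1^2+\rho_2^2=1$, such that
$\supp\rho_1\subset U_2$ and $\rho_2=0$ near $\overline U$.
Then $e^{-kw}\ge\rho_2^2$. Since $\rho_1d\rho_1+\rho_2d\rho_2=0$, we have
\[
Q_i(\rho_1a)+Q_i(\rho_2a)\le Q_i(a)+C\|a\|_i^2,
\]
with $C$ independent of $k$. Let $s=(a,b)\in\mathcal E^q$, so that
$Q(s)\le\lambda k\|s\|^2$. For large $k$, \eqref{e:Q} and \eqref{e:R} give
\[
Q_0(\rho_1a)+Q_1(\rho_1b)+(1-2\lambda)k\|\rho_2s\|^2\le2\lambda k\|\rho_1s\|^2 .
\]
Thus $s\mapsto\rho_1s$ is injective on $\mathcal E^q$. By interior elliptic regularity
its image lies in the Sobolev space $H^1_0(U_2)$. On that image
$Q_0\oplus Q_1\le2\lambda k\|\cdot\|^2$, so the min-max principle gives \eqref{e:up}.

For \eqref{e:low}, let $a$ and $b$ range over the Dirichlet spectral subspaces on $U_1$
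counted on its right-hand side, and extend them by zero.
Put $\delta=\min_{\overline U_1}w>0$. By \eqref{e:Q} and \eqref{e:R},
\[
Q(a,b)\le\big(\lambda k/2+ke^{-k\delta}+C''k^{5/6}\big)\|(a,b)\|^2
\le\lambda k\|(a,b)\|^2
\]
for large $k$. The min-max principle gives \eqref{e:low}.

\emph{Step 4. Conclusion.}
The spectral projections commute with $D$. Hence $(\mathcal E^\bullet,D)$ is a
finite-dimensional direct summand of an exact complex, and is itself exact.
It follows that
\[
\sum_{j=0}^q(-1)^{q-j}\dim\mathcal E^j=\dim D\mathcal E^q\ge0 .
\]
Apply \eqref{e:up} to the terms with a plus sign and \eqref{e:low} to the others.
Multiply by $n!\,k^{-n}$, let $k\to\infty$ and then $\lambda\to0$, and use
Theorem \ref{T:weyl}. Finally let $U_1$ increase to $U$ and $U_2$ decrease to
$\overline U$. Since $\partial U$ has measure zero, we get
\[
\sum_{j=0}^q(-1)^{q-j}\big(m_j(\gamma,U)+m_{j-1}(\gamma+dd^cw,U)\big)\ge0,
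\]
which is \eqref{e:M}.
\end{proof}

\begin{Lemma}\label{L:remove}
Let $\gamma$ be a smooth closed real $(1,1)$-form on $M$, and let $Z\subset M$ be polar.
If $\gamma$ has property {\rm(M)} on $M\setminus Z$, then it has property {\rm(M)}
on $M$.
\end{Lemma}

\begin{proof}
Let $w=u^3$ be a test weight on $M$, and put $U=\{w>0\}$, $K=\overline U$.
Choose a function $\psi$ defining $Z$ and a Hermitian form $\omega$ as in
Lemma \ref{L:CLN}. Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,-2]$, positive on
$(-2,\infty)$, and equal to $1$ on $[-1,\infty)$. Put
\[
w_t=\big(u\,\chi(\psi/t)\big)^3,\qquad U_t=\{w_t>0\}=U\cap\{\psi>-2t\}.
\]
For all but countably many $t\ge2$, the level set $\{\psi=-2t\}$ has measure zero.
For these $t$, the function $w_t$ is a test weight on $M\setminus Z$, and so
\begin{equation}\label{e:Mt}
\cM_q(\gamma,U_t)+\cM_{q-1}(\gamma+dd^cw_t,U_t)\ge0 .
\end{equation}

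On the open set $U\cap\{\psi>-t\}$ we have $w_t=w$. The volume of $K\cap\{\psi\le-t\}$
tends to zero, so this set contributes $o(1)$ to the Morse integrals of $\gamma$ and of
$\gamma+dd^cw$. It remains to estimate the contribution of
$E_t=U\cap\{-2t<\psi\le-t\}$ to the second term of \eqref{e:Mt}.
On $E_t$, the Leibniz rule and the Cauchy--Schwarz inequality give
\[
\pm(\gamma+dd^cw_t)\le
C\Big(\omega+\frac{\omega+dd^c\psi}{t}+\frac{d\psi\wedge d^c\psi}{t^2}\Big)
\le C'(\omega+dd^cv_t).
\]
The second inequality follows from \eqref{e:vt}, since $v_t\ge e^{-2}$ on $E_t$.
By \eqref{e:dom} and Lemma \ref{L:CLN}, the contribution of $E_t$ is $O(1/t)$.
Letting $t\to\infty$ in \eqref{e:Mt} gives \eqref{e:M}.
\end{proof}

\begin{Lemma}\label{L:descend}
Let $G$ be a Hermitian holomorphic vector bundle of rank $r+1$ on $M$. Let
$f:P=\PP(G)\to M$ be its bundle of lines, and let $\kappa$ be the Chern form of
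$\cO_P(1)$. If $f^*\gamma+\varepsilon\kappa$ has property {\rm(M)} on $P$ for every
$\varepsilon>0$, then $\gamma$ has property {\rm(M)} on $M$.
\end{Lemma}

\begin{proof}
The form $\kappa$ is positive on the fibres, and each fibre has volume $1$.
Split $T_P$ into the vertical bundle and its $\kappa$-orthogonal complement, which we
identify with $f^*T_M$. Let $\beta$ be any continuous real $(1,1)$-form on $M$.
In this splitting $f^*\beta+\varepsilon\kappa$ is block diagonal, with blocks
$\varepsilon\kappa_{\rm vert}>0$ and $\beta+\varepsilon\kappa_{\rm hor}$.
By continuity of the integrand and Fubini's theorem, for $U\Subset M$ and $0\le j\le n$,
\[
\lim_{\varepsilon\to0}\varepsilon^{-r}\,
m_j\big(f^*\beta+\varepsilon\kappa,f^{-1}(U)\big)=\binom{n+r}{r}\,m_j(\beta,U).
\]
If $w$ is a test weight on $M$, then $w\circ f$ is a test weight on $P$, since $f$ is a
proper submersion. Apply \eqref{e:M} on $P$ to $w\circ f$ and divide by
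$\varepsilon^r$. The limit formula, used with $\beta=\gamma$ and $\beta=\gamma+dd^cw$,
gives \eqref{e:M} on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Take the union of the polar sets and the direct sum of the bundles attached to
$c_1,\dots,c_\ell$ in (B). We obtain a single polar set $Z$, a bundle $V$ on
$M=X\setminus Z$, and a class $a\in H^1(M,V)$ such that each $c_j|_M$ has image
$a\cup b_j$ in $H^2(M,\cO_M)$. Let $f:P\to M$ and $A=P\setminus\PP(V)$ be as in
Section \ref{SS:affine}, and let $\kappa$ be as in Lemma \ref{L:descend}.

By Lemma \ref{L:affine}, the form $f^*\theta+\varepsilon\kappa$ is a real combination
of Chern forms on $A$. It has property (M) on $A$ by Proposition \ref{P:cone}.
Since $\PP(V)$ is polar, it has property (M) on $P$ by Lemma \ref{L:remove}.
By Lemma \ref{L:descend}, $\theta$ has property (M) on $M$. A second application of
Lemma \ref{L:remove} shows that $\theta$ has property (M) on $X$.

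Now write $\theta'=\theta+dd^cw$, and add a constant so that $w>0$ on $X$.
Then $w$ is a test weight with $U=X$, and \eqref{e:M} is \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
We use the case $q=1$ of Theorem \ref{T:1}, namely
\begin{equation}\label{e:q1}
I(\theta)\le\cM_0(\theta+dd^cv)\qquad\text{for every smooth function }v,
\end{equation}
together with a duality argument modeled on \cite{Lam99}.

Let $\mathcal P$ be the open cone of smooth positive definite $(n-1,n-1)$-forms.
For $G\in\mathcal P$, let $\gamma_G$ be the Hermitian form such that $\gamma_G^n=\mu$
and $G$ is pointwise a positive multiple of $\gamma_G^{n-1}$.
The arithmetic-geometric mean inequality gives
\begin{equation}\label{e:AG}
\gamma\wedge G\ge(\gamma^n/\mu)^{1/n}\,\gamma_G\wedge G\qquad\text{for }\gamma\ge0 .
\end{equation}
Thus $\Phi(G)=\int_X\gamma_G\wedge G$ is the minimum of $\int_X\gamma\wedge G$ over the
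Hermitian forms $\gamma$ with $\gamma^n=\mu$. In particular $\Phi$ is concave. It is
also positive and continuous on $\mathcal P$.

\emph{Step 1. We have $\int_X\theta\wedge G\ge\Phi(G)$ for every Gauduchon form $G$.}
Put $\tau=\Phi(G)^{-1}\int_X\theta\wedge G$. By Section \ref{SS:gaud} there is a smooth
$v$ with
\[
(\theta+dd^cv)\wedge G=\tau\,\gamma_G\wedge G .
\]
By \eqref{e:q1}, the form $\theta+dd^cv$ is positive definite somewhere, so $\tau>0$.
At every point where it is positive definite, \eqref{e:AG} gives
$(\theta+dd^cv)^n\le\tau^n\mu$. Hence $I(\theta)\le\tau^nI(\theta)$ by \eqref{e:q1},
and $\tau\ge1$.

\emph{Step 2. Construction of the current.}
By Step 1, the open convex set $\{(G,s):G\in\mathcal P,\ s<\Phi(G)\}$ is disjoint from
the linear subspace
\[
\Big\{\Big(G,\int_X\theta\wedge G\Big):\ dd^cG=0\Big\}.
\]
The Hahn--Banach theorem gives a current $T$ and a real number $\lambda$ such that
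$T(G)-\lambda s$ vanishes on the subspace and is positive on the convex set.
Letting $s\to-\infty$ shows that $\lambda\ge0$. If $\lambda=0$, then $T$ would be both
zero and positive on a Gauduchon form. So we may normalize $\lambda=1$.

Then $T\ge\Phi>0$ on $\mathcal P$, so $T$ is a positive current. Moreover $T-\theta$
vanishes on the $dd^c$-closed forms of bidegree $(n-1,n-1)$. The operator $dd^c$ on
forms of this bidegree has closed range, by Section \ref{SS:gaud}.
Hence $T=\theta+dd^c\varphi$ for a distribution $\varphi$.

\emph{Step 3. The lower bound.}
In a coordinate chart, let $G_0$ be a positive definite form with constant coefficients,
and let $\phi\ge0$ be a test function. By \eqref{e:AG},
\[
T(\phi G_0+\varepsilon\omega^{n-1})\ge\Phi(\phi G_0+\varepsilon\omega^{n-1})
\ge\int\phi\,\gamma_{G_0}\wedge G_0 .
\]
Letting $\varepsilon\to0$ gives $T\wedge G_0\ge\gamma_{G_0}\wedge G_0$ as measures.
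Using a countable dense set of forms $G_0$, we find that at almost every point $x$,
\[
T_{ac}(x)\wedge G_0\ge\gamma_{G_0}(x)\wedge G_0\qquad\text{for all }G_0 .
\]
Take $G_0=(T_{ac}(x)+\varepsilon\omega(x))^{n-1}$. Then
$\gamma_{G_0}(x)=s\,(T_{ac}(x)+\varepsilon\omega(x))$ for some $s>0$, and the last
inequality forces $s\le1$. Thus $(T_{ac}+\varepsilon\omega)^n\ge\mu$ at $x$.
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
We follow the method of Chiose \cite{Ch16} and Popovici \cite{Po16}.
Pairing with a fixed Gauduchon form bounds the masses of all positive currents
$T\in\alpha$, and hence their Lelong numbers. By Section \ref{SS:gaud}\,(ii) and Dini's
lemma, there is a constant $C_1$ independent of $T$ such that $\theta_k+C_1\omega>0$ for
large $k$. We may also assume that $\theta\le C_1\omega$.
Writing $\theta_k=\theta+dd^c\varphi_k$, we have
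\[
0<\theta_k+C_1\omega\le2C_1\omega+dd^c\varphi_k .
\]
The bounded mass property and Fatou's lemma now give a uniform bound for
$\int_X(T_{ac}+C_1\omega)^n$. In particular,
\[
n\int_XT_{ac}^{n-1}\wedge\omega\le C_2\qquad\text{for all positive }T\in\alpha .
\]

Let $G$ be a Gauduchon form with $\int_X\omega\wedge G=1$.
Apply Theorem \ref{T:2} with $\mu=I(\theta)\,\omega\wedge G$. The resulting current
satisfies $T_{ac}>0$ almost everywhere, so
$\omega\le(nT_{ac}^{n-1}\wedge\omega/T_{ac}^n)\,T_{ac}$ almost everywhere.
In terms of densities with respect to a fixed volume form, this yields
\[
I(\theta)\,(\omega\wedge G)^2\le(T_{ac}\wedge G)\,(nT_{ac}^{n-1}\wedge\omega).
\]
Take square roots, integrate, and use the Cauchy--Schwarz inequality. We obtain
\[
I(\theta)\le C_2\int_XT_{ac}\wedge G\le C_2\int_X\theta\wedge G .
\]
By Section \ref{SS:gaud}\,(i), $\alpha$ contains a current
$T_0\ge C_2^{-1}I(\theta)\,\omega$. If $T$ is as in Theorem \ref{T:2} and
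$0<\varepsilon<1$, then $(1-\varepsilon)T+\varepsilon T_0$ is a K\"ahler current whose
absolutely continuous Monge--Amp\`ere mass is at least $(1-\varepsilon)^nI(\theta)$.
\end{proof}

\section{Applications}\label{S:appl}

Taking unions of polar sets and direct sums of bundles shows that the decomposable
classes form a complex subspace of $H^2(X,\cO_X)$. We now give conditions under which
this subspace is all of $H^2(X,\cO_X)$. In each case Theorems \ref{T:1} and \ref{T:2}
hold for every class $\alpha$, and so does Theorem \ref{T:3} if $X$ has the bounded mass
property.

\subsection{Extensions of coherent sheaves}

\begin{Corollary}\label{C:yoneda}
Suppose that every element of $H^2(X,\cO_X)$ is the Yoneda class of an exact sequence of
coherent sheaves
\[
0\to\cO_X\to\mathscr F\to\mathscr G\to\cO_X\to0 .
\]
Then {\rm(B)} holds for every $\alpha$.
\end{Corollary}

\begin{proof}
Let $\mathscr K$ be the image of $\mathscr F$ in $\mathscr G$. The Yoneda class is the
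product of a class in $\operatorname{Ext}^1(\cO_X,\mathscr K)$ and a class in
$\operatorname{Ext}^1(\mathscr K,\cO_X)$. Outside a proper analytic set $Z$, the sheaf
$\mathscr K$ is a vector bundle $V$. There the two factors lie in
$H^1(X\setminus Z,V)$ and $H^1(X\setminus Z,V^*)$, and their product is, up to sign,
the cup product.
\end{proof}

The hypothesis holds whenever the natural functor from $D^b(\operatorname{Coh}X)$ to the
derived category of $\cO_X$-modules is fully faithful. The volume inequality in
Demailly's conjecture is thus a consequence of a purely homological statement, which
involves neither metrics nor positivity.

\subsection{The infinitesimal criterion and symplectic manifolds}
Taking $V=T_X$ and $Z=\emptyset$ gives the following.

\begin{Corollary}\label{C:green}
If the cup product $H^1(X,T_X)\otimes H^1(X,\Omega_X^1)\to H^2(X,\cO_X)$ is onto, then
{\rm(B)} holds for every $\alpha$.
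\end{Corollary}

A stronger form of this condition is Green's criterion for the density of Hodge loci in
a smooth family of K\"ahler manifolds \cite[Section 5.3]{Vo03}. Here the classes in
$H^1(X,T_X)$ need not come from actual deformations.

\begin{Corollary}\label{C:symp}
Let $X$ have dimension $2m$ and carry a closed nondegenerate holomorphic $2$-form
$\sigma$. Suppose that $\dim H^2(X,\cO_X)=1$ and that
\[
\int_X\beta^2\wedge\sigma^{m-1}\wedge\overline\sigma^{\,m-1}\ne0
\]
for some $\db$-closed $(1,1)$-form $\beta$. Then {\rm(B)} holds for every $\alpha$.
\end{Corollary}

\begin{proof}
Let $\tau$ be the $\db$-closed $T_X$-valued $(0,1)$-form with
$\tau\lrcorner\,\sigma=\beta$. For reasons of bidegree, $\beta\wedge\sigma^m=0$.
Contracting this identity with $\tau$ gives
\[
(\tau\lrcorner\,\beta)\wedge\sigma^m=-m\,\beta^2\wedge\sigma^{m-1}.
\]
Hence $\tau\lrcorner\,\beta$ has nonzero pairing with the closed form
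$\sigma^m\wedge\overline\sigma^{\,m-1}$. Its class is therefore nonzero and spans
$H^2(X,\cO_X)$, so Corollary \ref{C:green} applies.
\end{proof}

No K\"ahler metric is needed in Corollary \ref{C:symp}. On an irreducible hyperk\"ahler
manifold both conditions hold, with $\beta$ a K\"ahler form.

\subsection{Fibrations}
The bundle $V$ need only be defined outside a polar set. This allows us to argue
fibrewise.

\begin{Corollary}\label{C:fib}
Let $p:X\to S$ be a surjective holomorphic map onto a projective manifold. Suppose that
over a nonempty Zariski open subset of $S$ the fibres $F$ are all complex tori, or are
all irreducible hyperk\"ahler manifolds, or all satisfy $H^2(F,\cO_F)=0$.
Then {\rm(B)} holds for every $\alpha$.
\end{Corollary}

\begin{proof}
Shrink the open set to an affine open set $S^0$ over which $p$ is a submersion, and put
$X^0=p^{-1}(S^0)$. The set $X\setminus X^0$ is analytic, hence polar.
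Take $V=\cO_{X^0}$ in the first case, $V=T_{X^0/S^0}$ in the second, and $V=0$ in the
third. On every fibre the cup product
\[
H^1(F,V)\otimes H^1(F,V^*)\to H^2(F,\cO_F)
\]
is onto. For tori this is because $H^2(F,\cO_F)=\Lambda^2H^1(F,\cO_F)$, and for
hyperk\"ahler fibres it follows from the proof of Corollary \ref{C:symp}.

The dimensions of these three spaces do not depend on the fibre. By Grauert's theorem
they are the fibres of the locally free sheaves $R^1p_*V$, $R^1p_*V^*$ and $R^2p_*\cO$.
Since $S^0$ is Stein, finitely many sections $a_1,\dots,a_N$ generate $R^1p_*V$.
They define a surjection $(R^1p_*V^*)^{\oplus N}\to R^2p_*\cO$, which is onto on global
sections by Cartan's Theorem B. Finally,
$H^q(X^0,\mathscr F)=H^0(S^0,R^qp_*\mathscr F)$ for every coherent sheaf $\mathscr F$.
Thus every class in $H^2(X^0,\cO)$ has the form $\sum_ia_i\cup b_i$.
\end{proof}

Corollary \ref{C:fib} applies, for example, to the twistor space of an irreducible
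hyperk\"ahler manifold of any dimension, which fibres over $\PP^1$.

\end{document}
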